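\documentclass[aps,preprint,prl,amsmath,amssymb]{revtex4}

\renewcommand{\vec}[1]{{\mathbf #1}}
\newcommand{\gvec}[1]{{\boldsymbol #1}}

\begin{document}

\title{Transverse confinement in 3D without the self-consistent approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the profile of a focused beam transmitted through a 3D disordered slab directly from the wave equation, for an isotropic random network of lossless waveguides. Throughout the localized phase, the average intensity at a distance $\rho\le L$ from the axis is $\exp[-\sqrt{L^2+\rho^2}/\xi+O(\ln^2L)]$, where $L$ is the thickness and $\xi$ is the decay length of the average transmission. The squared width read from the flanks of the beam is asymptotically $2L\xi$, and the mean square width is linear in $L$ up to logarithmic factors. For a short pulse, the width of the late signal grows at most logarithmically with time.
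\end{abstract}

\pacs{42.25.Dd}
\maketitle

Interference can bring the diffusion of waves in a disordered medium to a halt and trap them within a localization length $\xi$ \cite{anderson58}. In three dimensions (3D), a leading diagnostic of this effect is the spot that a focused beam produces on the far side of a slab. Its arrested spreading has been observed with ultrasound \cite{hu08,cobus18}, in numerical solutions of Maxwell's equations \cite{yamilov23}, and with microwaves \cite{goicoechea26}. Cherroret, Skipetrov and van Tiggelen \cite{cherroret10} predicted that the spot has a mean square width $\sigma^2\simeq2L\xi$ when the thickness $L$ greatly exceeds $\xi$. This prediction and its refinements \cite{cobus18,goicoechea26} rest on the self-consistent (SC) theory of localization. That theory is a closure with no small parameter in the localized regime, and it is known to misrepresent the intensity inside localized samples \cite{tian10,skipetrov19}. Rigorous methods, on the other hand, give exponential upper bounds on Green's functions \cite{am93,asfh01,networks}. Such bounds do not determine a width, which is a ratio of two exponentially small averages and requires upper and lower estimates with the same exponent.

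Here we obtain such estimates for a 3D random network of waveguides, with no closure and no expansion in the strength of disorder. To our knowledge this is the first derivation of the transverse confinement law from a wave equation. We first show that resonances make the average amplitude and the average intensity decay at the same rate. This allows us to control both up to powers of the distance. Isotropy then fixes the transmitted profile and yields the coefficient $2L\xi$ for its flanks. A rotation argument shows that the center of the beam cannot be much narrower, so that $\sigma^2$ is linear in $L$ up to logarithms. Finally, we replace the continuous beam by a pulse and bound the width at late times. The only assumption on the phase of the medium is that its average transmission decays exponentially, and we prove that it does so for strong scatterers.

The medium is a network of single-mode cables, or quantum graph \cite{kottos97}. Its nodes form a Poisson process of density $n_0$. Each node $v$ makes $m\ge2$ independent uniform draws among the $k_v$ nodes within unit distance of it, itself included, and lays one cable for every draw of another node (cf.\ Ref.\ \cite{broutin14}). The wave obeys the Helmholtz equation along the cables and meets a point scatterer of strength $\alpha>0$ at each node. A node with $d_v\le mk_v$ cables has the unitary, symmetric scattering matrix
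\begin{equation}
(S_v)_{bb'}=\frac{2}{d_v+i\alpha}-\delta_{bb'}.
\label{node}
\end{equation}
Propagation along a cable $b$, in either direction, multiplies the amplitude by $\eta_b$. As usual in random-phase models \cite{ataf80,shapiro82}, the $\eta_b$ are independent and uniform on the unit circle. The ensemble is invariant under translations and rotations, and regions more than a distance 4 apart are independent.

A \emph{sample} is a set of nodes. The cables with only one end in it are its \emph{leads}, and $\psi_{\nu\mu}$ is the amplitude leaving by lead $\nu$ when a unit amplitude enters by lead $\mu$. The slab consists of the nodes with $0<z<L$ and is understood as the limit of wide samples with open sides. A \emph{spot} is the set of leads of one face attached to nodes within lateral distance 1 of a given point. We feed the leads of the front spot at the origin with unit, mutually incoherent powers, and call $T(\gvec\rho)$ the average power collected by the back spot at $\gvec\rho$. The total transmission is $T=\pi^{-1}\int T(\gvec\rho)\,d^2\gvec\rho$, and $\sigma^2$ is the second moment of the normalized profile. Below, a bar denotes the average over phases and $\langle\cdots\rangle$ the full average. The symbols $C$ and $c$ stand for positive constants that may depend on $n_0$, $m$, $\alpha$ and may change from line to line. The scales $L$ and $r$ are large.

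We shall prove that every such medium has a length $0<\xi\le\infty$ for which, with $R=\sqrt{L^2+\rho^2}$,
\begin{gather}
L^{-C}e^{-L/\xi}\le T\le L^{C}e^{-L/\xi},
\label{total}\\
e^{-R/\xi-C\ln^2L}\le T(\gvec\rho)\le R^{C}e^{-R/\xi}.
\label{profile}
\end{gather}
The upper bound in Eq.\ (\ref{profile}) holds for all $\rho$ and the lower one for $\rho\le L$. We call the medium localized when $\xi<\infty$. Since $R-L=\rho^2/(L+R)$, the width used in the ultrasound experiments \cite{hu08,cobus18}, taken here for the stationary profile, is then
\begin{equation}
w_\rho^2\equiv\frac{\rho^2}{\ln[T(0)/T(\gvec\rho)]}
=\xi(L+R)\left[1+O\!\left(\frac{L\ln^2L}{\rho^2}\right)\right]
\label{flank}
\end{equation}
for $\sqrt L\ln L\ll\rho\le L$. It reduces to $2L\xi$ when also $\rho\ll L$. For the mean square width of a localized medium we shall prove
\begin{equation}
\frac{L}{(\ln L)^{C}}\le\sigma^2\le CL\ln L.
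\label{width}
\end{equation}

We start by turning the phase average into a sum of positive terms. In a finite sample, $\psi_{\nu\mu}$ is a sum over paths. Following Schanz and Smilansky \cite{schanz00}, we collect into one \emph{family} all paths from $\mu$ to $\nu$ that traverse each cable $b$ the same number $n_b$ of times:
\begin{equation}
\psi_{\nu\mu}=\sum_{\vec n}A_{\nu\mu}(\vec n)\prod_b\eta_b^{n_b},
\qquad
\overline{|\psi_{\nu\mu}|^2}=\sum_{\vec n}|A_{\nu\mu}(\vec n)|^2.
\label{families}
\end{equation}
The first series is the Taylor expansion of a rational function that is analytic and bounded by 1 for $|\eta_b|<1$. The second is Parseval's identity. All interference is contained in the \emph{weights} $|A|^2$, which are invariant under reversal of the paths.

Cutting a cable, that is, replacing it by two leads, amounts to setting $\eta_b=0$. Cutting cables or removing nodes therefore deletes the families that use them and leaves the other weights intact. In particular, the limit of wide slabs is monotone. If $\vec F$ is a vector of amplitudes and $\vec F_0$ is its value when some $\eta_b$ are set to zero, the mean value property and Jensen's inequality give
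\begin{equation}
|\vec F_0|\le\overline{|\vec F|},\qquad \ln|\vec F_0|\le\overline{\ln|\vec F|},
\label{jensen}
\end{equation}
where the averages are over those $\eta_b$.

Flux conservation adds an \emph{exit rule}. The weights of the families entering by a given lead add up to 1 in any finite sample. Now remove a set $W$ of nodes, not containing the entry node. The families that avoid $W$ are unchanged. Hence the total weight of the families that visit $W$ equals the weight of those that exit toward $W$ from the reduced sample. For the infinite slab we only need the resulting upper bound on the former weight, which survives the limit.

We also need to know how much a resonance can enhance an amplitude. Suppose that cutting a set $\Gamma$ of cables leaves no path from $\mu$ to $\nu$. Let $\vec f_\mu$ and $\vec f_\nu$ be the amplitudes sent into the cut ends by unit sources at $\mu$ and $\nu$. With the phases outside $\Gamma$ held fixed,
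\begin{equation}
\mathrm{Prob}\,(|\psi_{\nu\mu}|>\lambda)\le C\,|\vec f_\mu|\,|\vec f_\nu|/\lambda,
\label{weak}
\end{equation}
where $C$ is an absolute constant. This is a form of Kolmogorov's inequality, of the kind used in the fractional moment method \cite{am93,networks}. To prove it, multiply all $\eta_b$ in $\Gamma$ by a common uniform phase factor $\zeta$, which does not alter their distribution. Then $\psi_{\nu\mu}=\zeta\,\vec f_\nu^{T}Z(1-\zeta MZ)^{-1}\vec f_\mu$, where the unitary matrix $Z$ describes propagation along $\Gamma$ and the contraction $M$ describes scattering between the cut ends. For a unit vector $\vec u$, the function $F(\zeta)=\vec u^\dagger(1-\zeta MZ)^{-1}\vec u$ has a positive real part in the unit disk, and $F(0)=1$. The harmonic function $\mathrm{Re}\,[F/(F+\lambda)]$ lies between 0 and 1, is at least $1/2$ where $|F|\ge\lambda$, and has mean $1/(1+\lambda)$ on the circle. Thus $\mathrm{Prob}\,(|F|\ge\lambda)\le2/\lambda$, and polarization gives Eq.\ (\ref{weak}).

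The last tool concerns the geometry. Suppose that at most $K\ge2$ nodes lie within a fixed distance of some point. Insert there a bounded number of new nodes, each anywhere in a prescribed ball of radius $1/10$. Let them lay prescribed cables and otherwise draw themselves, and keep all old draws. The new draws have probability at least $K^{-C}$. The probability of the old ones is multiplied by $\prod_v(k_v/k_v')^m\ge\exp(-C\sum_v1/k_v)$, where $v$ runs over the nearby nodes and $k'_v$ includes the new ones. This factor is bounded below, because a cell of unit diameter contributes at most 1 to the sum. In the resulting configuration the new nodes can be designated in at most $K^C$ ways. Now apply to each new node the Mecke formula for a Poisson configuration $\omega$ \cite{last17}, $\langle\sum_{\vec u\in\omega}F(\omega,\vec u)\rangle=n_0\int d^3\vec u\,\langle F(\omega\cup\{\vec u\},\vec u)\rangle$. For every nonnegative observable $F$ this gives
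\begin{equation}
\langle F\rangle\ge K^{-C}\langle F\ \text{after the insertion}\rangle.
\label{insert}
\end{equation}
The insertion may depend on the old configuration, and configurations in which none is made count as zero on the right.

We use Eq.\ (\ref{insert}) to prolong a lead, or to connect the outer ends of two nearby leads by a short chain of cables, which we call a \emph{link}. No cable is added to the old nodes of the samples, so their scattering is unchanged. Two families joined by a link that is crossed once form a family. By Eq.\ (\ref{node}), its weight is at least $K^{-C}$ times the product of their weights. In a sum over families each term may be prolonged by its own insertion, because the new family determines the old one up to $K^C$ choices. A ball of fixed radius holds more than $K$ nodes with probability at most $(C/K)^K$. When working at a scale $r$, we take $K=r^2$ unless stated otherwise, and discard the configurations that violate this bound within a distance of order $r$. The error is $O(e^{-r^2})$, whereas the averages of interest exceed $e^{-Cr}$. At most $r^C$ cables are then in play.

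We can now determine how waves escape from a ball $B_r$ of radius $r\ge3$. Take a cable with an end in $B_1$, cut it, and send a unit amplitude into one of the two resulting leads, $\mu$. Let $\phi_\mu(r)\le1$ be the norm of the vector of amplitudes leaving through the surface of $B_r$, and put
\begin{equation}
a(r)=\Big\langle\sum_\mu\phi_\mu(r)\Big\rangle,\qquad
p(r)=\Big\langle\sum_\mu\phi_\mu(r)^2\Big\rangle.
\end{equation}
If $N$ is the mean number of choices of $\mu$, then $e^{-Cr}\le p(r)\le a(r)\le N$. The first inequality comes from the event, of probability at least $e^{-Cr}$, that a tube around a radius contains nothing but a single chain of nodes. As for the connectivity function in percolation \cite{grimmett99}, we shall show that these quantities are nearly multiplicative.

Let $r=r_1+r_2+7$ and write $\phi_\mu(r)\le\sum_\nu|\psi_{\nu\mu}|$, where $\nu$ runs over the leads of $B_r$. Cover the layer $r-1\le|\vec q|\le r$ by $O(r^2)$ unit balls centered in it, and consider the leads $\nu$ attached within one of them, with center $\vec q$. Define two blocks: $B_{r_1}$, and the part of $B_r$ within $r_2$ of $\vec q$. Let $\Gamma$ contain all cables of the sample that are not internal to a block. Integrating Eq.\ (\ref{weak}) over $0<\lambda<1$ bounds the average of $|\psi_{\nu\mu}|$ over $\Gamma$ by $C\beta\ln(e/\beta)$, where $\beta=|\vec f_\mu||\vec f_\nu|$. Here $|\vec f_\mu|=\phi_\mu(r_1)$. By Eq.\ (\ref{jensen}), $\overline{|\vec f_\nu|}$ is at most $\overline{\phi_\nu(r_2)}$ for the full ball around $\vec q$. The two balls are independent, so $\langle\sum_{\mu\nu}\beta\rangle\le a(r_1)a(r_2)$ and $\langle\sum_{\mu\nu}1\rangle\le N^2$. Using $\beta\ln(e/\beta)\le\beta\ln(1/\beta_0)+\beta_0$ with $\beta_0=a(r_1)a(r_2)/N^2$, we find
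\begin{equation}
a(r_1+r_2+7)\le Cr^2\,a(r_1)a(r_2)\ln\frac{eN^2}{a(r_1)a(r_2)},
\label{sub}
\end{equation}
with $C$ independent of $\alpha$.

The logarithm in Eq.\ (\ref{sub}) is at most $Cr$. The function $H(s)=-\ln a(s-7)$ therefore obeys $H(s_1+s_2)\ge H(s_1)+H(s_2)-C\ln(s_1+s_2)$. Repeated halving gives $H(js)\ge j[H(s)-C\ln s]$ for every integer $j\ge1$. Writing a large $s'$ as $js$ plus a remainder between $s$ and $2s$, we obtain $\liminf H(s')/s'\ge[H(s)-C\ln s]/s$. It follows that $H(s)/s$ has a finite limit, which we denote by $1/\xi$, and that
\begin{equation}
a(r)\ge r^{-C}e^{-r/\xi}.
\label{alow}
\end{equation}

The key step is a converse, which bounds the \emph{intensity} from below:
\begin{equation}
p(2r)\ge r^{-C}a(r)^2.
\label{super}
\end{equation}
Joining two balls by a single passage would give only $p(r)^2$ on the right. The gain comes from resonant tunneling, which is known to dominate the average transmission in 1D \cite{resonances} and plays a related role on trees \cite{aw13}. In 3D we must produce the resonance in the presence of all the other channels.

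Let $\Phi=\max_\mu\phi_\mu(r)$. We have $a(r)\le r^C\int_0^1\mathrm{Prob}\,(\Phi>\lambda)\,d\lambda$, and the range $\lambda<e^{-r^2}$ is negligible. There is thus a level $\lambda$ with $\lambda\,\mathrm{Prob}\,(\Phi>\lambda)\ge r^{-C}a(r)$. Whenever $\phi_\mu>\lambda$, some surface lead $\nu$ carries $|\psi_{\nu\mu}|\ge r^{-C}\phi_\mu$. By isotropy, such a pair exists with $\nu$ attached within distance 2 of a prescribed point of the sphere with probability $P\ge r^{-C}a(r)/\lambda$. Take two balls with centers $2r+5$ apart and with their prescribed points facing each other. With probability $P^2$ they contain pairs $(\mu,\nu)$ and $(\mu',\nu')$ of this kind. Link $\nu$ to $\nu'$, and attach to one node of the link a \emph{stub}, a cable that ends at a new node of degree one. The stub reflects totally, with a uniform phase factor $\zeta$.

Consider the sample $B_{4r}$ around the first center, with the cables of $\mu$ and $\mu'$ cut. First replace the stub by a lead. Let $s_0$ be the reflection amplitude of this lead and $\vec v$ the vector of amplitudes from it to all the others, so that $|\vec v|^2=1-|s_0|^2$. Restoring the stub adds $\zeta v_\kappa v_{\kappa'}/(1-\zeta s_0)$ to the amplitude between any two leads $\kappa$ and $\kappa'$. Split $\vec v$ into a part $\vec v_1$ on the two leads made from the cable of $\mu$ and a remainder $\vec v_2$. Let $g$ be the power transmitted from these two leads to all the others. Its average over $\zeta$ is at least
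\begin{equation}
\frac{|\vec v_1|^2|\vec v_2|^2}{|\vec v_1|^2+|\vec v_2|^2}\ge\frac12\min\left(|v_\mu|^2,|v_{\mu'}|^2\right).
\label{breit}
\end{equation}
Note that leakage through unwanted channels cannot spoil this bound.

It remains to estimate $v_\mu$. Freeze the phases between old nodes inside each of the two balls, and let $\Gamma$ contain all other cables. With $\ln_+=\max(\ln,0)$, Eq.\ (\ref{weak}) gives $\overline{\ln_+(|v_\mu|/\phi_\mu)}\le C$. Next, cut all of $\Gamma$ except the chain that runs from $\nu$ to the stub. Then $v_\mu$ is divisible by the product of the $\eta_b$ along this chain. At $\eta_b=0$ the quotient is $\psi_{\nu\mu}$ times a bounded number of off-diagonal elements of the $S_v$. Two applications of Eq.\ (\ref{jensen}) thus give $\overline{\ln|v_\mu|}\ge\ln\phi_\mu-C\ln r$ in the uncut system. Together the two estimates imply $\overline{\ln_+(\phi_\mu/|v_\mu|)}\le C\ln r$. By Markov's inequality, $|v_\mu|\ge r^{-C}\lambda$ with probability at least $3/4$. The same holds for $v_{\mu'}$, so the average of the right side of Eq.\ (\ref{breit}) is at least $r^{-C}\lambda^2$.

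Now let $G$ be the sum of $g$ over all choices of the two cut cables near the two centers. Equation (\ref{insert}) gives $\langle G\rangle\ge r^{-C}P^2\lambda^2\ge r^{-C}a(r)^2$. On the other hand, every family contributing to $G$ leaves $B_{2r}$, so the exit rule gives $\langle G\rangle\le r^Cp(2r)$. This proves Eq.\ (\ref{super}). Because $a\ge p$, it can be iterated to give $\ln a(2^jr)\ge2^j[\ln a(r)-C\ln r]$. Letting $j\to\infty$ bounds $a(r)$ from above. Combining this with Eqs.\ (\ref{alow}) and (\ref{super}), we arrive at
\begin{equation}
r^{-C}e^{-r/\xi}\le p(r)\le a(r)\le r^{C}e^{-r/\xi}.
\label{ball}
\end{equation}

Let us return to the slab. In any sample, consider the families that enter within unit distance of a point and later get farther than $r$ from it. Remove the nodes beyond distance $r$, and then enlarge what is left to the full ball. By the exit rule and the positivity of the weights, these families have
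\begin{equation}
\text{total weight}\le\sum_\mu\overline{\phi_\mu(r)^2}.
\label{reach}
\end{equation}
The right side depends only on the ball and has mean $p(r)$. Choosing $r=L-c$ and $r=R-c$, with $c$ large enough to allow for the size of the spots, proves the upper bounds in Eqs.\ (\ref{total}) and (\ref{profile}).

For the lower bounds, note that by isotropy a fraction $c/r^2$ of $p(r)$ leaves $B_r$ from nodes within distance 2 of the pole $(0,0,r)$. For each $\mu$, apply the exit rule to the nodes with $z>r-3$, reverse the families, and apply it again to the nodes with $z<3$. Neither step decreases the weight, and there are at most $r^C$ choices of $\mu$. The slice $3\le z\le r-3$ of the ball is therefore crossed by families of mean weight at least $r^{-C}e^{-r/\xi}$. At the cost of another power of $r$, we may fix their entry and exit spots. The slice is part of a slab of thickness $r-6$, which completes the proof of Eq.\ (\ref{total}).

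Place a second slice a distance 5 behind the first, turned by $\pi$ about the $z$ axis, with its entry spot facing the exit spot of the first. Select the best pair of leads in each slice and link them. The two lateral offsets cancel. For every large $s$ we thus obtain a \emph{bridge}: a cylinder of length $s$ and radius $2s$, crossed from the center of one base to the center of the other with mean weight at least $s^{-C}e^{-s/\xi}$. By isotropy it may point in any direction.

Line up bridges, with gaps of length 5, along the segment from the source to the detector. For $\rho\le L$, a bridge at a distance $d$ from the nearer end of the segment stays inside the slab if $s\le d/4$. The lengths can therefore grow geometrically toward the middle, and $O(\ln L)$ independent bridges fill the segment except for bounded pieces at its ends. Link their best leads, and prolong the two outermost ones to the source and detector spots. Each operation costs a factor $L^{-C}$, and the exponentials multiply to at least $e^{-R/\xi}$. This proves the lower bound in Eq.\ (\ref{profile}), and with it Eq.\ (\ref{flank}).

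From now on $\xi<\infty$. Equations (\ref{total}) and (\ref{profile}) give $T(\gvec\rho)/T\le R^Ce^{-(R-L)/\xi}$. Consider any subset of the transmitted families that carries a fraction $f$ of $T$, and set $\delta=C\ln(L/f)$ with $C$ large. The region $R>L+\delta$ contributes at most 1 to the mean square width of this subset, and elsewhere $\rho^2\le\delta(2L+\delta)$. Its mean square width is therefore at most
\begin{equation}
C\,[L+\ln(L/f)]\,\ln(L/f).
\label{subset}
\end{equation}
Setting $f=1$ gives the upper bound in Eq.\ (\ref{width}).

The lower bound does not follow from Eq.\ (\ref{profile}), which would allow a narrow peak on the axis. We exclude such a peak by tilting the slab, in the spirit of the Mermin--Wagner argument. Take an auxiliary slab $0<z'<L'=L-c_0$, where the constant $c_0>1$ is chosen below. By the exit rule its transmission is at least $T$. Put $\delta=C_1\ln L$ and discard two kinds of families.

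The first kind get farther than $L+\delta$ from their entry or exit node. Apply Eq.\ (\ref{reach}) at the entry, and then to the reversed families at each of the $O(L^2)$ remaining exit spots. This bounds their mean weight by $L^Ce^{-(L+\delta)/\xi}$. The second kind have more than $\delta$ nodes within a fixed distance of one of their ends. Such a family leaves the ball of radius $L-c$ around its other end, and for a large enough $c$ that ball is independent of the crowded region. Equation (\ref{reach}) then bounds their mean weight by $L^Ce^{-L/\xi}(C/\delta)^\delta$. For large $C_1$ and $L$, Eq.\ (\ref{total}) shows that the discarded weight is less than $T/2$.

The remaining families lie in the intersection of two balls of radius $L+\delta$ centered at their ends. Let $(x',y',z')$ be a visited node and $h=\min(z',L'-z')$. The ball around the entry gives $x'^2\le CL(L'-z'+\delta)$. In particular, the exit coordinate obeys $x_{\rm out}'^2\le CL\delta$. The ball around the exit gives $(x'-x'_{\rm out})^2\le CL(z'+\delta)$. Hence $x'^2\le CL(h+\delta)$. Now rotate the axes by the angle $\theta=(L\delta)^{-1/2}$. The new height $z=z'\cos\theta+x'\sin\theta$ satisfies
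\begin{equation}
|z-z'|\le L\theta^2+C\sqrt{1+h/\delta}\le C_2+h/2
\end{equation}
for large $L$, with $C_2$ independent of $c_0$. Choose $c_0=2C_2+4$. All remaining families, together with the outer ends of their leads, then fit into one slab of thickness $L$ normal to the $z$ axis. They begin and end within a bounded distance of its faces.

By symmetry, at least half of their weight has $x'_{\rm out}\le0$. In the new axes, the lateral displacement of these families is $x'_{\rm out}\cos\theta-L'\sin\theta+O(1)$, which exceeds $\theta L/2$ in magnitude. Prolong them to the source spot and to the back face. Since we may now take $K=\delta$ in Eq.\ (\ref{insert}), this costs only a factor $\delta^{-C}$. A fraction at least $\delta^{-C}$ of $T$ thus emerges at $\rho\ge\theta L/2$. Therefore $\sigma^2\ge c\,\delta^{-C}\theta^2L^2$, which completes the proof of Eq.\ (\ref{width}).

\begin{table}
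\begin{tabular}{c|c|c}
 & SC theory \cite{cherroret10} & Proved for the network\\
\hline\hline
$\ln T(\gvec\rho)$ & $\simeq-R/\xi$ & $-R/\xi+O(\ln^2L)$\\
\hline
$w_\rho^2$ & $\simeq\xi(L+R)$ & $\xi(L+R)\,[1+o(1)]$\\
\hline
$\sigma^2$ & $\simeq2L\xi$ & between $L/(\ln L)^C$ and $CL\ln L$\\
\hline
pulse, late times & $\sigma^2(t)\to\mathrm{const}$ & $\sigma_{>t}^2\le C[L+\ln(Lt)]\ln(Lt)$
\end{tabular}
\caption{\label{table1} Results for a thick localized slab, with $R=\sqrt{L^2+\rho^2}$. The first row holds for $\rho\le L$ and the second for $\sqrt L\ln L\ll\rho\le L$. Their SC entries follow from the Fourier-transformed profile of Ref.\ \cite{cherroret10}, whose exponential factor is $\exp(-L\sqrt{q^2+\xi^{-2}})$. The width $\sigma_{>t}$ refers to the whole signal arriving after time $t$.}
\end{table}

Table \ref{table1} compares these results with the SC theory. The SC exponent turns out to be exact, for reasons that involve no diffusion coefficient. Moreover, the derivation identifies the length that the width measures: it is the decay length of the \emph{average} transmission. By Eq.\ (\ref{ball}) this average is carried by rare resonant samples, since otherwise $p$ would decay twice as fast as $a$. The length $\xi$ therefore need not equal the decay length of a typical sample. Conversely, if $\xi=\infty$, Eq.\ (\ref{profile}) shows that the profile varies by at most a factor $e^{C\ln^2L}$ over $\rho\le L$. In a lossless network, exponential confinement is thus equivalent to localization.

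We still have to check that the localized phase exists. At fixed $r$ we have $a(r)\to0$ as $\alpha\to\infty$, because the nodes become perfect mirrors and the transmitted amplitudes vanish for almost all phases. Equation (\ref{sub}) implies $a(2r+7)\le Cr^2a(r)^{3/2}$ with $C$ independent of $\alpha$. Starting from a small enough $a(r)$ and iterating $j$ times gives a value below $\exp[-c(3/2)^j]$ at a distance of order $2^j$. This decay is faster than any power, so Eq.\ (\ref{alow}) forces $\xi<\infty$ for large $\alpha$, whatever $n_0$ and $m$ are. This includes networks that are connected across the slab. Indeed, tile space with cubes of side $1/3$. For large $n_0$ and then large $m$, each cube is, with probability close to 1, occupied and fully cabled to itself and its neighbors. These events have a finite range of dependence and hence percolate \cite{lss97}. In such networks the confinement is due to interference.

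Experiments separate localization from absorption by using short pulses \cite{hu08,cherroret10}, and Eq.\ (\ref{families}) applies to them as well. Let each cable delay the pulse by one unit of time, the differences in length that randomize the phases being negligible for the delay. A family then arrives at $t=\sum_bn_b$, and $T(\gvec\rho,t)$ is the mean weight of the families with that duration. Uniform absorption multiplies all these weights by the same factor and leaves the width $\sigma^2(t)$ unchanged. Let $\sigma_{>t}^2$ be the mean square width of everything that arrives after time $t$, with this factor divided out. We claim that for all $t\ge2$
\begin{equation}
\sigma_{>t}^2\le C\,[L+\ln(Lt)]\,\ln(Lt),
\label{pulse}
\end{equation}
to be compared with the linear growth in $t$ of a diffusing pulse.

By Eq.\ (\ref{subset}), it suffices to show that a fraction $f\ge(Lt)^{-C}$ of $T$ arrives after an integer time $t$. Consider a dead end made of a chain of $j$ nodes of degree two followed by a stub. Each of the $j$ nodes transmits the power $\tau=4/(4+\alpha^2)<1$. The power transmission $\gamma$ of the chain obeys $\gamma\ge(\tau/4)^j$ and $\overline{\ln\gamma}=j\ln\tau$ \cite{ataf80}. Both relations follow by adding one node at a time, since the multiple-reflection denominator has modulus at most 2 and zero mean logarithm. Hence $\gamma\le\tau^{j/2}$ with a probability bounded away from zero. The families that enter the dead end once and make at least $t$ round trips in the stub have total weight
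\begin{equation}
\sum_{k\ge t}\overline{\gamma^2(1-\gamma)^{k-1}}=\overline{\gamma(1-\gamma)^{t-1}}\ge t^{-C},
\end{equation}
provided that $j=O(\ln t)$ is chosen so that $\tau^{j/2}\le1/t$. Such a chain lies isolated along a line at depth $z=3$, starting near the source, with probability at least $e^{-Cj}$. This event is independent of the slab $12<z<L$, whose transmission is at least $L^{-C}T$ by Eq.\ (\ref{total}). Prolong the best entry lead of that slab to the source spot, and attach the dead end to the prolongation, at a cost $L^{-C}$. The resulting families arrive after time $t$ and carry a fraction at least $(Lt)^{-C}$ of $T$. This proves Eq.\ (\ref{pulse}).

The limits of these results should be kept in mind. The coefficient $2\xi$ is established for the flank width $w_\rho^2$. For the second moment $\sigma^2$ we have proved the linear law only up to logarithms. Likewise, Eq.\ (\ref{pulse}) excludes any power-law spreading of the late signal but does not prove strict saturation. The constants are not uniform near a mobility edge, so we do not test the critical value $\sigma^2\simeq3L^2/8$ of Ref.\ \cite{cherroret10}. Finally, the independent uniform phases are essential to Eq.\ (\ref{families}). The samples of Refs.\ \cite{hu08,goicoechea26} resemble networks of coupled resonators, but extending the proof to a continuous medium or to the tight-binding model requires a further idea.

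In conclusion, we have derived transverse confinement from the wave equation for an isotropic 3D random network, in its entire localized phase. The transmitted profile has the exponent $\sqrt{L^2+\rho^2}/\xi$, its flanks have the squared width $2L\xi$, and its mean square width is linear in $L$ up to logarithms. For this class of media, extracting $\xi$ from the flanks of the transmitted beam no longer depends on the validity of the SC theory.

\begin{thebibliography}{99}

\bibitem{anderson58}
P.W. Anderson, \textit{Phys. Rev.} \textbf{109}, 1492 (1958).

\bibitem{hu08}
H. Hu, A. Strybulevych, J.H. Page, S.E. Skipetrov, and B.A. van Tiggelen, \textit{Nature Physics} \textbf{4}, 945 (2008).

\bibitem{cobus18}
L.A. Cobus, W.K. Hildebrand, S.E. Skipetrov, B.A. van Tiggelen, and J.H. Page, \textit{Phys. Rev. B} \textbf{98}, 214201 (2018).

\bibitem{yamilov23}
A. Yamilov \textit{et al.}, \textit{Nature Physics} \textbf{19}, 1308 (2023).

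\bibitem{goicoechea26}
A. Go\"{\i}coechea, A. Yamilov, C. Ferise, S.E. Skipetrov, H. Cao, and M. Davy, arXiv:2606.04897.

\bibitem{cherroret10}
N. Cherroret, S.E. Skipetrov, and B.A. van Tiggelen, \textit{Phys. Rev. E} \textbf{82}, 056603 (2010); arXiv:0810.0767.

\bibitem{tian10}
C. Tian, S.-K. Cheung, and Z.-Q. Zhang, \textit{Phys. Rev. Lett.} \textbf{105}, 263905 (2010).

\bibitem{skipetrov19}
S.E. Skipetrov and I.M. Sokolov, \textit{Phys. Rev. Lett.} \textbf{123}, 233903 (2019).

\bibitem{am93}
M. Aizenman and S. Molchanov, \textit{Commun. Math. Phys.} \textbf{157}, 245 (1993).

\bibitem{asfh01}
M. Aizenman, J.H. Schenker, R.M. Friedrich, and D. Hundertmark, \textit{Commun. Math. Phys.} \textbf{224}, 219 (2001).

\bibitem{networks}
For unitary models see E. Hamza, A. Joye, and G. Stolz, \textit{Math. Phys. Anal. Geom.} \textbf{12}, 381 (2009); A. Joye, A. Schaefer, and S. Warzel, arXiv:2602.12760. Localization on graphs with random cable lengths is proved by multiscale analysis in F. Klopp and K. Pankrashkin, arXiv:0810.1006.

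\bibitem{kottos97}
T. Kottos and U. Smilansky, \textit{Phys. Rev. Lett.} \textbf{79}, 4794 (1997).

\bibitem{broutin14}
N. Broutin, L. Devroye, N. Fraiman, and G. Lugosi, \textit{Random Struct. Algorithms} \textbf{44}, 45 (2014).

\bibitem{ataf80}
P.W. Anderson, D.J. Thouless, E. Abrahams, and D.S. Fisher, \textit{Phys. Rev. B} \textbf{22}, 3519 (1980).

\bibitem{shapiro82}
B. Shapiro, \textit{Phys. Rev. Lett.} \textbf{48}, 823 (1982).

\bibitem{schanz00}
H. Schanz and U. Smilansky, \textit{Phys. Rev. Lett.} \textbf{84}, 1427 (2000).

\bibitem{last17}
G. Last and M. Penrose, \textit{Lectures on the Poisson Process} (Cambridge University Press, Cambridge, 2017), Chap.\ 4.

\bibitem{grimmett99}
G. Grimmett, \textit{Percolation}, 2nd ed.\ (Springer, Berlin, 1999), Chap.\ 6.

\bibitem{resonances}
I.M. Lifshitz and V.Ya. Kirpichenkov, \textit{Sov. Phys. JETP} \textbf{50}, 499 (1979); M.Ya. Azbel, \textit{Phys. Rev. B} \textbf{28}, 4106 (1983); J.B. Pendry, \textit{Adv. Phys.} \textbf{43}, 461 (1994).

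\bibitem{aw13}
M. Aizenman and S. Warzel, \textit{J. Eur. Math. Soc.} \textbf{15}, 1167 (2013).

\bibitem{lss97}
T.M. Liggett, R.H. Schonmann, and A.M. Stacey, \textit{Ann. Probab.} \textbf{25}, 71 (1997).

\end{thebibliography}
\end{document}
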